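\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\spn}{\operatorname{span}}

\title{Rank-one perturbations of symmetric matrices and the reliability of Montgomery's block Lanczos algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery's block Lanczos algorithm is a standard method for finding dependencies in the sparse binary matrices that arise in integer factorization. Since 1995, its success and its count of about $n/(N-0.7645)$ iterations for block size $N$ have rested on the assumption that certain Gram matrices behave like random symmetric matrices. We prove both claims for arbitrary input matrices and all $N\ge 2\log_2 n$, after a preconditioning with $O(n\log n)$ nonzero entries. The iteration itself is unchanged, and its output is uniformly distributed in the null space. For generic inputs, in a sense made precise below, it suffices to append one random column. The main tool is a universality theorem: a symmetric matrix over $\F_2$ with at most $t$ invariant factors, plus $O(t)$ random symmetric matrices of rank one, is within $2^{-t}$ of a uniformly random symmetric matrix up to orthogonal similarity.
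\end{abstract}

\section{Introduction}

Let $B$ be a sparse matrix with $n$ columns over $\F=\F_2$. Finding vectors in $\ker B$ is the linear algebra step of the quadratic sieve and the number field sieve. The two standard methods are the block Wiedemann algorithm \cite{wiedemann,coppersmith94} and the block Lanczos algorithm \cite{coppersmith93,montgomery}. The latter is used in the form given by Montgomery, which we now recall.

Put $A=B^\top B$, fix a \emph{block size} $N$, and write $[N]=\{1,\ldots,N\}$. Choose $Y\in\F^{n\times N}$ uniformly at random, and set $V_0=AY$ and $S_{-1}=[N]$. At step $i\ge0$, compute
\[
T_i=V_i^\top AV_i .
\]
If $T_i=0$, set $m=i$ and stop. Otherwise scan the columns of $T_i$, first those with index outside $S_{i-1}$ and then the others, and select each column that is independent of those already selected. Let $S_i$ be the set of selected indices. The principal submatrix of $T_i$ on $S_i$ is nonsingular. Let $G_i$ be its inverse padded with zeros, let $\Pi_i$ be the diagonal indicator matrix of $S_i$, and put $H_i=V_i^\top A^2V_i\Pi_i+T_i$. The next block is
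\begin{equation}\label{short}
\begin{split}
V_{i+1}={}&AV_i\Pi_i+V_i(I+G_iH_i)+V_{i-1}G_{i-1}T_i\Pi_i\\
&+V_{i-2}G_{i-2}(I+T_{i-1}G_{i-1})H_{i-1}\Pi_i,
\end{split}
\end{equation}
where blocks with negative index are zero. After stopping, form
\[
X=Y+\sum_{i<m}V_iG_iV_i^\top V_0
\]
and return the vectors $Xz$, where $z$ runs through a basis of $\ker(BX)$. (Montgomery also uses the columns of $V_m$ here; we shall not need them.)

The recurrence \eqref{short} is justified as long as every index omitted from $S_{i-1}$ is selected in $S_i$. It is useful only if it does not stop too early. Montgomery \cite{montgomery} estimated its behaviour by treating $T_i$ as a random symmetric matrix. As the order grows, the corank of such a matrix tends in distribution to
\begin{equation}\label{eta}
\eta(c)=\frac{\prod_{i\ \mathrm{odd}}(1-2^{-i})}{\prod_{i=1}^c(2^i-1)}\qquad(c\ge0),
\end{equation}
which has mean $\gamma\approx0.7645$. This predicts about $n/(N-\gamma)$ iterations, in agreement with practice. Some inputs do defeat the algorithm (Example \ref{ex}), so the question takes the following form.

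\begin{problem}\label{prob}
Prove that, after an inexpensive preconditioning of an arbitrary input, Montgomery's algorithm finds null vectors with high probability in the predicted number of iterations.
\end{problem}

The block Wiedemann algorithm was analysed by Kaltofen \cite{kaltofen} and, over small fields, by Villard \cite{villard97}. Eberly and Kaltofen \cite{ek} analysed the scalar Lanczos algorithm over large fields. Eberly \cite{eberly04} pointed out that the block Lanczos algorithms in use had no proof of reliability. Hovinen and Eberly \cite{he} and Eberly \cite{eberly10,eberly14} then obtained reliable algorithms over small fields. These are \emph{biconditional}: they run two Krylov sequences from independent random blocks, so that the relevant Gram matrices are bilinear in the random input, and they give up the single symmetric recurrence. For that recurrence, Peterson and Monico \cite{pm} proposed a variant with a provable time bound as an eventual goal, and Thom\'e \cite{thome} gave further heuristic justification. We know of no earlier proof for Montgomery's algorithm.

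This paper solves Problem \ref{prob}. All constants implied by $O(\cdot)$ are absolute unless indicated. The absolute constant $c_0$ below is fixed in Corollary \ref{average}.

\begin{definition}\label{succ}
Let $\rho=\rank A$. A run of the algorithm is \emph{successful} if it stops and

(i) $S_{i-1}\cup S_i=[N]$ for $0<i<m-1$;

(ii) $\sum_{i<m}|S_i|\ge\rho-2\sqrt N$;

(iii) $|(N-\gamma)m-\rho|\le c_0(N+\sqrt\rho)$.
\end{definition}

A successful run returns at least $N-(\rank B-\rho)-2\sqrt N$ independent uniform samples from $\ker B$ (Lemma \ref{output}).

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $B$ be an $n\times n$ matrix, and let $t$ be an integer with $\log_2n\le t\le N/2$ and $\rank B\ge C(N+t^2)$. One can sample, without looking at $B$, an $O(n)\times n$ matrix $L$ and an $n\times O(n)$ matrix $R$, with $O(nt)$ nonzero entries on average, such that the following holds with probability $1-O(2^{-t})$. The run on $LBR$ is successful, stops after
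\[
m=\frac{\rank B+O(N+\sqrt n)}{N-\gamma}
\]
iterations, and returns at least $N-t-2\sqrt N$ vectors. Conditionally on this event and on their number, the images of these vectors under $R$ are independent and uniform in $\ker B$.
\end{theorem}

The assumptions on shape and rank cost little, since we may pad $B$ with zeros and adjoin an identity block. If $\rank B$ is proportional to $n$ and $n/N^2\to\infty$, the error term is of lower order than the correction due to $\gamma$. Thus Montgomery's constant is confirmed as well.

For most inputs much less preconditioning is needed. As in \cite{chen}, an invariant factor of $A$ is \emph{nontrivial} if it is neither $1$ nor $x$.

\begin{theorem}\label{few}
Suppose that $B$ has a column of odd weight and that $\rho=\rank A\ge4N$. Put $\varepsilon=\rho2^{-N}+2^{-N/2}$. Append to $B$ a total of $k$ independent uniform vectors from its column space, and run the algorithm on the resulting matrix.

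\textup{(i)} If $A$ has at most $t$ nontrivial invariant factors, $k\ge Ct$ and $\rho\ge Ct^2$, then the run is successful with probability $1-O(\varepsilon+2^{-t})$. Here $C$ is an absolute constant.

\textup{(ii)} If all but at most $s$ of the $\rho$ eigenvalues of $A$ on $\F^n/\ker A$ are simple, and $k=1$, then the run is successful with probability $1-O_s(\sqrt\varepsilon)$.
\end{theorem}

The difficulty in Problem \ref{prob} is that the $T_i$ depend quadratically on $Y$, through subspaces that are chosen adaptively. We avoid this by showing that the appended columns make the \emph{operator} random. Let $\Sym_n$ be the set of symmetric $n\times n$ matrices over $\F$, and let $\pi$ be the uniform distribution on it. A function $\phi$ on $\Sym_n$ is \emph{invariant} if $\phi(QMQ^\top)=\phi(M)$ whenever $Q^\top Q=I$.

\begin{theorem}\label{univ}
There is an absolute constant $C$ with the following property. Let $t\ge1$, $k\ge Ct$ and $n\ge Ct^2$. Suppose that $M\in\Sym_n$ has at most $t$ invariant factors other than $1$, and let $U\in\F^{n\times k}$ be uniform. Then, for every invariant function $\phi\colon\Sym_n\to[0,1]$,
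\[
\bigl|\E\,\phi(M+UU^\top)-\E_\pi\phi\bigr|\le2^{-t}.
\]
\end{theorem}

The proof rests on the fact that, in characteristic two, the characteristic polynomial of $M+uu^\top$ is an \emph{affine} function of $u$. The kernel of its linear part consists of the vectors that generate a totally isotropic cyclic subspace. We show that a few random perturbations make this kernel small.

\begin{remark}
We do not treat the case in which nothing is appended to $B$. The constants are not optimized, and we claim no numerical failure bound for a particular word size.
\end{remark}

Section 2 studies a single rank-one perturbation, and Section 3 deduces Theorem \ref{univ}. Section 4 analyses the iteration for a uniformly random operator. In Section 5 we construct $L$ and $R$ and prove Theorems \ref{main} and \ref{few}.

\section{A single rank-one perturbation}

Here we bound the distribution of $M+uu^\top$ by a multiple of $\pi$, up to orthogonal similarity. Fix $M\in\Sym_n$. Let $e$ be the all-ones vector and let $h$ be the diagonal of $M$, written as a vector. We write $\chi(M)$ for the characteristic polynomial, and $\langle v_1,\ldots,v_r\rangle_M$ for the smallest $M$-invariant subspace containing $v_1,\ldots,v_r$. Define
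\begin{gather*}
K_d(M)=\spn\{M^je,\ M^jh\colon 0\le j<d\},\\
K(M)=\langle e,h\rangle_M,\qquad \delta(M)=n-\dim K(M).
\end{gather*}
Over $\F$ we have $z^\top z=e^\top z$ and $z^\top Mz=h^\top z$. Replacing $z$ by $M^jz$ gives
\begin{equation}\label{perp}
K_d(M)^\perp=\{z\colon z^\top M^jz=0\text{ for }0\le j<2d\}.
\end{equation}
Thus $z\in K(M)^\perp$ exactly when $\langle z\rangle_M$ is totally isotropic.

The next lemma uses two techniques from the study of walk matrices of graphs. Part (i) uses the matrix determinant lemma in characteristic two, as in \cite[Lemma 4.2]{wtw}. Part (ii) uses the factorization $\chi(M)=\chi(M|_Z)\chi(M|_{Z^\perp})$ for an invariant subspace $Z$ \cite{wwz}, by which the radical of a cyclic subspace contributes a square factor; see \cite[Proposition 2.6]{wtw}.

\begin{lemma}\label{affine}
\textup{(i)} For uniform $u\in\F^n$ and any polynomial $f$, we have $\Pr[\chi(M+uu^\top)=f]\le2^{\delta(M)-n}$.

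\textup{(ii)} If all but at most $s$ of the $n$ eigenvalues of $M$ are simple, then $\delta(M)\le s$.
\end{lemma}
\begin{proof}
By the matrix determinant lemma,
\[
\chi(M+uu^\top)=\chi(M)\Bigl(1+\sum_{j\ge0}(u^\top M^ju)\,x^{-j-1}\Bigr).
\]
Each $u^\top M^ju$ is linear in $u$. By \eqref{perp}, the common kernel of these forms is $K(M)^\perp$, and (i) follows.

Let $p$ be an irreducible factor of $\chi(M|_{K(M)^\perp})$. Choose a nonzero $z\in K(M)^\perp$ with $p(M)z=0$, and put $Z=\langle z\rangle_M$. Then $\chi(M|_Z)=p$ and $Z\subset Z^\perp$, so $p^2\mid\chi(M)$. Hence every eigenvalue of $M$ on $K(M)^\perp$ is a multiple eigenvalue of $M$. This gives (ii).
\end{proof}

For $u\in\F^n$ put $M'=M+uu^\top$, $K=K(M)$ and $K'=K(M')$. The diagonal of $M'$ is $h'=h+u$. To compare $K$ with $K'$ we use the nonsymmetric matrix
\[
F=M+hu^\top ,
\]
which preserves $K$. Let $c_u\in\F[x]$ be the characteristic polynomial of $F$ on $K/\langle e\rangle_F$.

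\begin{lemma}\label{step}
Let $K^+=K+\langle u\rangle_M$. Then $K^+=K+K'$. This space is invariant under $M$ and $M'$, and the two matrices agree on $\F^n/K^+$. Moreover, $K^+/K'$ is generated by $u$ under $M'$, and the characteristic polynomial of $M'$ on it divides $c_u$.
\end{lemma}
\begin{proof}
A subspace containing $u$ is $M$-invariant if and only if it is $M'$-invariant, and $M$ and $M'$ agree modulo such a subspace. Hence
\[
K^+=\langle e,h,u\rangle_M=\langle e,h',u\rangle_{M'}=K'+\langle u\rangle_{M'}.
\]
Let $\psi\colon K\to K^+/K'$ be the natural map. Since $Fv+M'v=(u^\top v)h'\in K'$, we have $\psi F=M'\psi$. Also $\psi(e)=0$, and $\psi(h)$ is the class of $u$. Thus $\psi$ is surjective and vanishes on $\langle e\rangle_F$. The remaining assertions follow.
\end{proof}

Put $w=\dim K$. We call $M$ \emph{$t$-regular} if $w>t$ and $K_{w-t}(M)=K$. Either of the conditions
\begin{equation}\label{regular}
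\dim K_t(M)=2t,\qquad\qquad \delta(M)+t\le n/2
\end{equation}
implies $t$-regularity. For the first, note that $\dim K_d(M)$ increases strictly with $d$ until it reaches $w$. For the second, \eqref{perp} and the Cayley--Hamilton theorem give $K_d(M)=K$ whenever $2d\ge n$.

\begin{lemma}\label{birth}
Let $M$ be $t$-regular and let $u$ be uniform. Then $\Pr[\deg c_u\ge t]\le2^{-t}$, and $\Pr[g\mid c_u]\le4^{-\deg g}$ for every nonzero polynomial $g$ of degree at most $t$.
\end{lemma}
\begin{proof}
Let $\mathcal R_d$ be the set of pairs $(p,q)$ of polynomials with $\deg p=d$, $\deg q<d$ and $p(M)e+q(M)h=0$. For $d\ge w-t$ we have $K_d(M)=K$, and hence
\begin{equation}\label{count}
|\mathcal R_d|=2^{2d-w}.
\end{equation}
Let $p_u$ be the minimal polynomial of $e$ under $F$. Put $\sigma_u=u^\top(xI-F)^{-1}e$ and $q_u=p_u\sigma_u$, which is a polynomial. By induction on $j$,
\begin{equation}\label{feedback}
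F^je=M^je+\sum_{i<j}(u^\top F^ie)\,M^{j-1-i}h .
\end{equation}
It follows that $(p_u,q_u)\in\mathcal R_{w-\deg c_u}$. Equation \eqref{feedback} also shows that $\sigma_u$ determines all the vectors $F^je$, and therefore determines $(p_u,q_u)$.

The matrix determinant lemma on $K$ and the Sherman--Morrison formula give
\[
c_up_u=\chi(M|_K)\bigl(1+u^\top(xI-M)^{-1}h\bigr),\qquad
c_uq_u=\chi(M|_K)\,u^\top(xI-M)^{-1}e .
\]
So the pair $(c_up_u,c_uq_u)$ determines the linear form $u^\top|_K$, and conversely. This form is uniform among $2^w$ possibilities.

If $g\mid c_u$, then dividing the pair by $g$ gives an element of $\mathcal R_{w-\deg g}$. By \eqref{count}, this happens for at most $2^{w-2\deg g}$ forms.

If $\deg c_u\ge t$, write $c_u=x^ta+b$ with $\deg b<t$. Then $(ap_u,aq_u)\in\mathcal R_{w-t}$. This pair determines $\sigma_u$, hence $(p_u,q_u)$, and hence $a$. There are $2^t$ choices of $b$, so this case occurs for at most $2^t\cdot2^{w-2t}$ forms.
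\end{proof}

\begin{proposition}\label{density}
Suppose that $\delta(M)\le s$, and let $u$ be uniform. For every orthogonal similarity class $\mathcal C\subset\Sym_n$,
\[
\Pr[M+uu^\top\in\mathcal C\text{ and }\deg c_u\le t]\le2^{t+(s+1)(s+2)}\,\pi(\mathcal C).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{affine}, the left side is at most $2^{s-n}$. We may assume that $\mathcal C$ contains some $M'=M+uu^\top$ with $\deg c_u\le t$. Let $a$ be the number of orthogonal matrices $Q$ that commute with $M'$.

Such a $Q$ preserves the forms $z^\top z=e^\top z$ and $z^\top M'z=h'^\top z$. Therefore $Q$ and $Q^\top$ fix $e$ and $h'$, and so they fix $K'$ pointwise. Thus $Q-I$ is a homomorphism of $\F[x]$-modules from $\F^n/K'$ to $K'^\perp$, where $x$ acts as $M'$. These two modules are dual to each other, and hence isomorphic. By Lemma \ref{step}, they have dimension at most $s+t$ and are direct sums of at most $s+1$ cyclic modules.

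There are at most $2^{s+t}$ choices for the image of $u$. Two homomorphisms that agree on $u$ differ by a homomorphism defined on $\F^n/K^+$. This module has dimension at most $s$, so it has at most $2^s$ homomorphisms to any finite cyclic module. Hence $a\le2^{s+t+s(s+1)}$.

The orthogonal group is the stabilizer of $I$ for the action of $\mathrm{GL}_n(\F)$ on $\Sym_n$ by congruence. Its order is therefore at least $2^{n^2-2}/|\Sym_n|$. Consequently
\[
\pi(\mathcal C)\ge\frac{2^{n^2-2}}{a\,|\Sym_n|^2}=\frac{2^{-n-2}}{a},
\]
and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{univ}}

We add the rank-one terms one at a time. Let $u_1,u_2,\ldots$ be independent uniform vectors, and put $M_0=M$ and $M_j=M_{j-1}+u_ju_j^\top$. Let $c_j$ be the polynomial $c_u$ for the pair $(M_{j-1},u_j)$. Since $t$ may be replaced by a constant multiple of itself, it is enough to prove the theorem for large $t$, with $O(t2^{-t})$ in place of $2^{-t}$.

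\begin{lemma}\label{spread}
For $j\ge1$, the matrix $M_j$ fails to be $t$-regular with probability at most $2^{1-j}+2^{(j+t+2)t-n}$.
\end{lemma}
\begin{proof}
Put $U=[u_1,\ldots,u_j]$ and $Z=K_t(M)$. For a nonzero polynomial $q$ of degree less than $t$, the matrix $q(M)$ has nullity at most $t^2$. Hence a fixed nontrivial combination of the $jt$ vectors $M^iu_l$, with $i<t$ and $l\le j$, lies in $Z$ with probability at most $2^{2t+t^2-n}$. So these vectors are independent modulo $Z$, except with probability $2^{(j+t+2)t-n}$. Also, $U^\top e$ and the all-ones vector $\mathbf 1\in\F^j$ are independent, except with probability $2^{1-j}$.

Assume that both independence statements hold. The diagonal of $M_j$ is $h_j=h+U\mathbf1$. Modulo $Z$ and the columns of $U,MU,\ldots,M^{i-1}U$, we have
\[
M_j^ih_j\equiv M^iU\mathbf1\quad(i<t),\qquad M_j^{i+1}e\equiv M^iU(U^\top e)\quad(i<t-1).
\]
These $2t-1$ vectors are therefore independent modulo $Z$. Since $e$ is a nonzero vector of $Z$, we obtain $\dim K_t(M_j)=2t$. Now apply \eqref{regular}.
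\end{proof}

Let $\tau$ be the first $j\ge0$ with $\delta(M_j)\le2$.

\begin{lemma}\label{hit}
There is an absolute integer $C_1$ such that $\Pr[\tau\ge C_1t]=O(t2^{-t})$ whenever $n\ge(C_1+4)t^2$.
\end{lemma}
\begin{proof}
Put $J=C_1t$, where $C_1>4$ will be chosen below. Define $\tilde c_j=c_j$ if $M_{j-1}$ is $t$-regular and $\deg c_j<t$, and $\tilde c_j=1$ otherwise. By Lemmas \ref{birth} and \ref{spread}, except with probability $O(t2^{-t})$,
\begin{equation}\label{trunc}
\tilde c_j=c_j\quad\text{for all }t<j\le J .
\end{equation}
Conditionally on $u_1,\ldots,u_{j-1}$, Lemma \ref{birth} gives, for every nonzero polynomial $g$,
\begin{equation}\label{moment}
\Pr[g\mid\tilde c_j]\le4^{-\deg g},\qquad\text{and hence}\qquad
\E\,2^{(\deg\tilde c_j)/2}\le\sum_{i\ge0}2^{-i/2}<4 .
\end{equation}

We first show that $\delta(M_{4t})=O(t)$ with high probability. The matrix $M_t$ has at most $2t$ invariant factors other than $1$. For each irreducible $p$, the module that it defines has at most $2^{2t\deg p}$ maximal submodules with quotient $\F[x]/(p)$. Thus $u_{t+1},\ldots,u_{4t}$ generate this module, except with probability at most $\sum_p2^{-t\deg p}=O(2^{-t})$. When they do, Lemma \ref{step} yields
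\[
\sum_{j=t}^{4t}K(M_j)\supset\sum_{j=t+1}^{4t}\langle u_j\rangle_{M_{j-1}}
=\langle u_{t+1},\ldots,u_{4t}\rangle_{M_t}=\F^n .
\]
The equality of the two middle terms follows by induction, because $M_{j-1}$ and $M_t$ agree modulo the span of $u_{t+1},\ldots,u_{j-1}$. Lemma \ref{step} also shows that $K(M_j)$ has codimension at most $\deg c_j$ in $K(M_{j-1})+K(M_j)$. Hence $\delta(M_{4t})\le\sum_{j=t+1}^{4t}\deg c_j$. By \eqref{moment} and Markov's inequality,
\[
\Pr\Bigl[\sum_{j=t+1}^{4t}\deg\tilde c_j\ge14t\Bigr]\le4^{3t}2^{-7t}=2^{-t}.
\]
So $\delta(M_{4t})\le14t$, except with probability $O(t2^{-t})$.

Next let $\ell_j$ be the composition length of the $M_j$-module $\F^n/K(M_j)$. Let $\Omega(g)$ be the number of irreducible factors of $g$, counted with multiplicity. Let $\xi_j$ be the indicator of the event that $\tau\ge j$ and $u_j\in K(M_{j-1})$. When $\tau\ge j$, Lemma \ref{step} gives
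\[
\ell_j\le\ell_{j-1}-1+\xi_j+\Omega(c_j).
\]
Put $D_j=\xi_j+\Omega(\tilde c_j)$. There are two irreducible polynomials of degree $1$, one of degree $2$, and at most $(2^d-1)/3$ of each degree $d\ge3$. So, conditionally on the past,
\[
\E D_j\le\frac18+\sum_p\frac1{4^{\deg p}-1}\le\frac18+\frac23+\frac1{15}+\frac1{12}<0.95,
\qquad \E\,2^{D_j/2}<6 .
\]
By Taylor expansion, there are absolute constants $\lambda,\mu>0$ such that the conditional expectation of $\exp(\lambda(D_j-1))$ is at most $\exp(-\mu)$.

If \eqref{trunc} holds, $\delta(M_{4t})\le14t$ and $\tau\ge J$, then
\[
0\le\ell_J\le14t+\sum_{j=4t+1}^J(D_j-1).
\]
The right side is nonnegative with probability at most $\exp(14\lambda t-\mu(J-4t))$. This is at most $2^{-t}$ when $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Keep $J=C_1t$, and assume that $k\ge J+2t+12$. For $j<J$, let $\mathcal E_j$ be the event that $\tau=j$ and $\deg c_{j+1}\le t$. The matrix $M_\tau$ is $t$-regular by \eqref{regular}. So, by Lemmas \ref{birth} and \ref{hit}, one of the disjoint events $\mathcal E_j$ occurs, except with probability $O(t2^{-t})$.

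Let $Q$ be an independent uniform orthogonal matrix, and let $\nu_j$ be the distribution of $QM_{j+1}Q^\top$ restricted to $\mathcal E_j$. By Proposition \ref{density}, its density with respect to $\pi$ is at most $2^{t+12}\Pr[\tau=j]$.

Adding a random $uu^\top$ is a step of a random walk on the additive group $\Sym_n$, and this step commutes with orthogonal conjugation. Its eigenvalues are the numbers $\E(-1)^{\Lambda(uu^\top)}$, where $\Lambda$ is a linear form on $\Sym_n$. If $\Lambda\ne0$, then $u\mapsto\Lambda(uu^\top)$ is a nonconstant Boolean function of degree at most $2$. It therefore takes each value with probability at least $1/4$. Hence each step contracts functions of mean zero in $L^2(\pi)$ by a factor of at least $2$.

At least $2t+12$ steps remain after time $j+1$. They bring $\nu_j$ to within $2^{-t}\Pr[\tau=j]$ of $\Pr[\mathcal E_j]\,\pi$ in the $L^1$ norm. Summing over $j$ and using the invariance of $\phi$ completes the proof.
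\end{proof}

\begin{remark}
The bound on $k$ is optimal up to the constant. Let $M$ be the Laplacian matrix of a path, reduced modulo $2$. It has one invariant factor other than $1$, and $Me=0$. The invariant event $(M+UU^\top)e=0$ has probability at least $2^{-k}$, whereas its probability under $\pi$ is $2^{-n}$.
\end{remark}

\section{The iteration for a random operator}

We now show that Montgomery's predictions hold when the operator is uniformly random. The iteration makes sense in any space with a symmetric bilinear form $(\cdot,\cdot)$ and a self-adjoint operator $M$. One sets $T_i=(V_i,V_i)$ and $H_i=(V_i,MV_i)\Pi_i+T_i$, and replaces $A$ by $M$ in \eqref{short}. The original algorithm is the case $(v,v')=v^\top Av'$ and $M=A$.

Let $W_i$ be the span of the columns of $V_i$ indexed by $S_i$, and put $W_{<i}=\sum_{j<i}W_j$. The \emph{full recurrence} is
\begin{equation}\label{full}
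V_{i+1}=Z_i+\sum_{j\le i}V_jG_j(V_j,Z_i),\qquad Z_i=MV_i\Pi_i+V_i .
\end{equation}
Under it the $W_i$ are pairwise orthogonal, and $V_{i+1}$ is the projection of $Z_i$ onto $W_{<i+1}^\perp$. The following lemma is due to Montgomery \cite{montgomery}. We include the short proof.

\begin{lemma}[\cite{montgomery}]\label{agree}
If $S_{j-1}\cup S_j=[N]$ for $0<j<i$, then \eqref{short} and \eqref{full} produce the same blocks $V_1,\ldots,V_{i+1}$.
\end{lemma}
\begin{proof}
We argue by induction on $i$. The term $j=i$ of \eqref{full} is $V_iG_iH_i$. For $j<i$, we have $MV_j\Pi_j\equiv V_{j+1}+V_j$ modulo $W_{<i}$, and $G_j(V_j,V_i)=0$. Hence
\[
G_j(V_j,Z_i)=G_j(V_{j+1},V_i)\Pi_i .
\]
For $j=i-1$ this is $G_{i-1}T_i\Pi_i$. For $j=i-2$, use $(V_{i-1},V_i)=(I+T_{i-1}G_{i-1})H_{i-1}$, which follows from \eqref{full}. For $j\le i-3$, each unselected column of $V_{j+1}$ is congruent modulo $W_{<j+2}$ to a selected column of $V_{j+2}$. So all columns of $V_{j+1}$ lie in $W_{<i}$, and the term vanishes.
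\end{proof}

\begin{lemma}\label{output}
A successful run returns at least $N-(\rank B-\rho)-2\sqrt N$ vectors. The run and the number of returned vectors are determined by $BY$. Conditionally on $BY$, the returned vectors are independent and uniform in $\ker B$.
\end{lemma}
\begin{proof}
By Lemma \ref{agree}, the $W_i$ are pairwise orthogonal and nondegenerate. Since $V_i^\top V_0=(V_i,Y)$, the block $X$ is the projection of $Y$ onto $W_{<m}^\perp$. This space contains $\ker B$ and has dimension $n-\sum|S_i|$. Thus $\rank(BX)\le\rank B-\sum|S_i|$, which gives the first claim.

Adding to $Y$ a block $Y'$ with $BY'=0$ changes neither the $V_i$ nor $BX$, and it adds $Y'$ to $X$. For uniform $Y'$ and linearly independent vectors $z$, the vectors $Y'z$ are independent and uniform in $\ker B$.
\end{proof}

\begin{lemma}\label{corank}
\textup{(i)} A uniform matrix in $\Sym_r$ is nonsingular with probability greater than $2/5$. The distribution of its corank is within $O(2^{-r})$ of $\eta$ in total variation.

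\textup{(ii)} Let $\kappa$ be the corank of the Gram matrix of $g$ independent uniform vectors in a nondegenerate space of dimension $d\ge g$. Then $\E\,4^\kappa\le39$.
\end{lemma}
\begin{proof}
Part (i) follows from the enumeration of MacWilliams \cite{macwilliams}; see \cite[Section 4]{fg}.

For (ii), we bound the probability that $j$ given independent vectors of $\F^g$ lie in the kernel. After a change of basis, they are the first $j$ unit vectors. The first $j$ random vectors span a space of dimension $i$ with probability at most $\binom ji_2\,2^{-(j-i)d}$, where $\binom ji_2$ is the Gaussian binomial coefficient. The other vectors are then orthogonal to this space with probability $2^{-i(g-j)}$. The total is at most $2^{-jg}\sum_i\binom ji_2\,2^{ij}$. This equals $3\cdot2^{-g}$ for $j=1$ and $29\cdot4^{-g}$ for $j=2$. Finally, $4^\kappa=1+3(2^\kappa-1)+(2^\kappa-1)(2^\kappa-2)$.
\end{proof}

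\begin{proposition}\label{ideal}
Give $\F^d$ the standard inner product, where $d\ge2N$. Let $M\in\Sym_d$ and $V_0\in\F^{d\times N}$ be independent and uniform. Except with probability $O(d2^{-N}+2^{-N/2})$, the iteration stops, satisfies Definition \textup{\ref{succ}(i)}, and has
\[
\sum_{i<m}|S_i|=d,\qquad (N-\gamma)m=d+O(N+\sqrt d).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{agree}, it suffices to prove this for the full recurrence. Put $P_i=W_{<i}^\perp$ and $d_i=\dim P_i$. Call the columns of $V_i$ indexed by $S_{i-1}$ \emph{new}, and the others \emph{old}. The Gram matrix of the old columns is the Schur complement of a nonsingular principal submatrix of maximal order in $T_{i-1}$, so it is zero.

The blocks $V_0,\ldots,V_i$ depend on $M$ only through its restriction to $W_{<i}$. Given this restriction and $V_0$, the form $(v,Mv')$ is a uniform symmetric form on $P_i=W_i\oplus P_{i+1}$. Its block on $W_i\times P_{i+1}$ determines the new columns of $V_{i+1}$. So at every step, conditionally on the past, the new columns are independent and uniform in the current space $P_i$.

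\emph{Steps with $d_i\ge3N/2$.} Let $e_i$ be the projection of $e$ onto $P_i$, so that $(v,v)=(e_i,v)$ on $P_i$. Call step $i$ \emph{free} if $e_i$ and the columns of $V_i$ are linearly independent. Suppose that step $i-1$ is free and that $T_{i-1}$ has corank $c$; for $i=0$ take $c=0$. Then $e_i$ and the $c$ old columns of $V_i$ are independent.

Reveal the new columns one at a time. As long as independence persists, the inner products of the next column with the earlier columns and with itself are independent uniform bits. Thus, outside an event of probability at most $2^{N+1-d_i}$, step $i$ is free and
\[
T_i=\begin{pmatrix}0&D\\D^\top&D'\end{pmatrix},
\]
where $D\in\F^{c\times(N-c)}$ and $D'\in\Sym_{N-c}$ are independent and uniform. Except with probability $4^c2^{-N}$, the matrix $D$ has rank $c$. In that case all old indices are selected. Moreover, the corank of $T_i$ equals the corank of the form $D'$ on $\ker D$, which is a uniform symmetric form in dimension $N-2c$.

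By Lemma \ref{corank}(i), we can therefore couple the iteration with independent variables $\kappa_0,\kappa_1,\ldots$ of distribution $\eta$, where $\kappa_i$ is independent of the history before step $i$. Call step $i$ \emph{good} if it is free, all old indices are selected, and $T_i$ has corank $\kappa_i\le N/2$. The coupling can be chosen so that, if the earlier steps are good, step $i$ fails to be good with conditional probability
\[
O(4^{\kappa_{i-1}}2^{-N}+2^{N-d_i}),\qquad\text{where }\kappa_{-1}=0 .
\]
By \eqref{eta}, $\E\,4^{\kappa_i}$ is finite. Each good step lowers $d_i$ by at least $N/2$. Hence, except with probability $O(d2^{-N}+2^{-N/2})$, all steps are good before the first index $j$ with $d_j<3N/2$. We work on this event from now on. Note that $d_j\ge N/2$ and $j\le2d/N$.

\emph{The last two steps.} Put $c=\kappa_{j-1}$. At most two indices $i$ satisfy $3N/2\le d_i<5N/2$, and $j-1$ is one of them. Since $\kappa_i$ is independent of the earlier history, the expectation of $4^c$ on our event is $O(1)$.

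The old columns of $V_j$ are independent, so their inner products with the new columns are uniform. As before, all old indices are selected at step $j$, except with conditional probability $4^c2^{-N}$.

Put $r=\rank T_j$ and $g=\min(N-c,d_j)$. Applying Lemma \ref{corank}(ii) to $g$ of the new columns gives $\E\,4^{g-r}\le39$. The block $V_{j+1}$ has $r$ new columns, which are uniform in a space of dimension $d_j-r$. They fail to span it with probability at most $2^{d_j-2r}$; this bound also covers the case $r=0$. Since $2g-d_j\ge N/2-2c$, the conditional probability of failure is at most $39\cdot4^c2^{-N/2}$.

So, except with probability $O(2^{-N/2})$, we have $r>0$ and the columns of $V_{j+1}$ span $P_{j+1}$. Then either $P_{j+1}=0$ or $W_{j+1}=P_{j+1}$. Hence $m\in\{j+1,j+2\}$, Definition \ref{succ}(i) holds, and $\sum|S_i|=d$.

\emph{The number of steps.} We have $d-d_j=(N-\gamma)j-\sum_{i<j}(\kappa_i-\gamma)$. The distribution $\eta$ has exponential tails. By Bernstein's inequality and a union bound over the possible values $j\le2d/N$, the last sum is $O(N+\sqrt d)$, except with probability $O(d2^{-N})$.
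\end{proof}

For $M\in\Sym_\rho$, run the iteration on $\F^\rho$ with the standard inner product, starting from $V_0=MY$ with $Y$ uniform. Let $\phi(M)$ be the probability that this run does not satisfy Definition \ref{succ}. The function $\phi$ is invariant.

\begin{corollary}\label{average}
For a suitable absolute constant $c_0$ and all $\rho\ge4N$, we have $\E_\pi\phi=O(\rho2^{-N}+2^{-N/2})$.
\end{corollary}
\begin{proof}
Let $M$ be uniform and put $Z=\ker M$. The expected number of $j$-dimensional subspaces of $Z$ is at most $4\cdot2^{j(j-1)/2-j^2}=4\cdot2^{-j(j+1)/2}$. Also $\Pr[e\in Z]=2^{-\rho}$. So, except with probability $O(2^{-N/2})$, we have $\dim Z\le\sqrt N$ and $e\notin Z$. Condition on such a $Z$.

All blocks $V_i$ lie in $\col M=Z^\perp$, and the $T_i$ depend only on their images in
\[
P=Z^\perp/(Z\cap Z^\perp).
\]
This space is nondegenerate, and its dimension $d$ satisfies $d\ge\rho-2\sqrt N\ge2N$. It is not alternating, since $e\notin Z$, so it has an orthonormal basis \cite{albert}. Given $M$, the image of $V_0$ is uniform in $P^N$.

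The form $v^\top Mv'$ is uniform among the nondegenerate symmetric forms on $\F^\rho/Z$. The operator induced on $P$ is determined by the restriction of this form to $P\subset\F^\rho/Z$. By Lemma \ref{corank}(i), its distribution is at most $5/2$ times the uniform one. The result now follows from Proposition \ref{ideal}.
\end{proof}

\section{Completing the proofs of Theorems \ref{main} and \ref{few}}

We first translate the appending of columns into a perturbation of the operator. The matrix $A=B^\top B$ defines a nondegenerate form $(v,v')=v^\top Av'$ and a self-adjoint operator $\bar A$ on $E=\F^n/\ker A$. The $T_i$ depend only on the images of the $V_i$ in $E$. The number of invariant factors of $\bar A$ other than $1$ equals the number of nontrivial invariant factors of $A$.

Now replace $B$ by $BR$, where $R=[I,r_1,\ldots,r_k]$. Then $A$ becomes $A'=R^\top AR$. Since $R$ is surjective, it induces an isometry from $\F^{n+k}/\ker A'$ onto $E$. As $RA'=(RR^\top A)R$, the new operator corresponds to
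\begin{equation}\label{append}
v\mapsto\bar Av+\sum_{j=1}^k(r_j,v)\,r_j .
\end{equation}
Neither $\rank B$ nor $\rank A$ changes, and $R$ maps $\ker(BR)$ onto $\ker B$.

\begin{proof}[Proof of Theorem \ref{few}]
A column of odd weight gives a nonzero diagonal entry of $A$, so $E$ has an orthonormal basis \cite{albert}. Let $M\in\Sym_\rho$ be the matrix of $\bar A$ in this basis. The appended columns are $Br_1,\ldots,Br_k$ with the $r_j$ uniform. By \eqref{append}, the probability of failure is $\E\,\phi(M+UU^\top)$, with $U$ uniform. Part (i) follows from Theorem \ref{univ} and Corollary \ref{average}.

For (ii), we may assume that $\varepsilon<1$ and $N\ge s+2$, as the claim is otherwise trivial. Put $t=\lceil\frac12\log_2(1/\varepsilon)\rceil\le N/4+1$. Lemma \ref{affine}(ii) gives $\delta(M)\le s$, so $M$ is $t$-regular by \eqref{regular}. By Lemma \ref{birth}, Proposition \ref{density} and Corollary \ref{average},
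\[
\E\,\phi(M+uu^\top)\le2^{-t}+2^{t+(s+1)(s+2)}\,\E_\pi\phi=O_s(\sqrt\varepsilon).\qedhere
\]
\end{proof}

For an arbitrary input, we reach the hypothesis of Theorem \ref{few}(i) by a sparse perturbation. Villard \cite{villard00} used low-rank perturbations to remove invariant factors, and sparse vectors of graded density go back to Wiedemann \cite{wiedemann}. See \cite{chen,eberly14,eberly16} for related preconditioners.

Let $\Gamma$ be a random matrix with $n$ rows and with columns indexed by $j=21,\ldots,2n$. Its entries are independent, and each entry in column $j$ equals $1$ with probability $10/j$. It has $O(n\log n)$ nonzero entries on average.

\begin{lemma}\label{sparse}
Let $\{\beta_\theta\}$ be a family of symmetric bilinear forms on a subspace of $\overline\F^{\,n}$. Suppose that, for every $\Delta\in\Sym_n$, at most $n$ of the forms $\beta_\theta(z,z')+z^\top\Delta z'$ are degenerate. Then, except with probability $O(n4^{-t})$, all the forms $\beta_\theta(z,z')+z^\top\Gamma\Gamma^\top z'$ have corank less than $t$.
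\end{lemma}
\begin{proof}
Add the columns of $\Gamma$ in the order $j=2n,2n-1,\ldots,21$. Let $m_\theta$ be the corank of the form with index $\theta$ just before column $j$ is added, and put
\[
\Psi_j=\sum_{\theta\colon m_\theta\ge1}4^{m_\theta-j/2}.
\]
Define $\Psi_{20}$ in the same way from the final coranks. We have $\Psi_{2n}\le n$.

If the new column is not orthogonal to the radical of a form, the corank of that form falls by one. Otherwise it rises by at most one. Orthogonality to the radical determines $m_\theta$ coordinates of the column in terms of the others. So, as in Odlyzko's lemma \cite{odlyzko}, it has probability at most $(1-10/j)^{m_\theta}$.

If $m_\theta\ge j/2$, the term of index $\theta$ is therefore multiplied on average by at most $2(\frac14+4\exp(-5))<\frac35$. The other indices contribute at most $n$ terms to $\Psi_{j-1}$, each at most $8$. Hence $\E\Psi_{j-1}\le\frac35\E\Psi_j+8n$, and so $\E\Psi_{20}\le20n$. Markov's inequality finishes the proof.
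\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma_1$ and $\Gamma_2$ be copies of $\Gamma$. Let $u\in\F^n$ and $U\in\F^{n\times k}$ be uniform, where $k=O(t)$ is as required by Theorem \ref{few}(i). All four are independent. Put
\[
L=[I,\Gamma_1,u]^\top,\qquad R=[I,\Gamma_2,U].
\]
These matrices have the stated sizes and $O(nt)$ nonzero entries on average. Clearly $\ker(LB)=\ker B$. Let $A=(LB)^\top LB$ and $\rho=\rank A$.

First apply Lemma \ref{sparse} to a single form, namely the standard inner product on $\col B$. The vector $u$ changes the corank by at most one, and $n4^{-t}\le2^{-t}$. Hence $\rank B-\rho\le t$, except with probability $O(2^{-t})$. The diagonal of $A$ is $B^\top u$ plus a vector independent of $u$. So $LB$ has a column of odd weight, except with probability $2^{-\rank B}$.

Next fix $L$, and apply Lemma \ref{sparse} on $\col A$, extended to $\overline\F$, to the forms
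\[
\beta_\theta(Av,Av')=v^\top A(A+\theta I)v',\qquad\theta\in\overline\F .
\]
After $\Delta$ is added, the radical of $\beta_\theta$ corresponds to the $\theta$-eigenspace of the operator induced by $A+\Delta A$ on $\F^n/\ker A$. So the hypothesis of the lemma holds. Put $B_1=LB[I,\Gamma_2]$. By \eqref{append}, the matrix $B_1^\top B_1$ has at most $t$ nontrivial invariant factors, except with probability $O(2^{-t})$.

Finally, $LBR$ is obtained from $B_1$ by appending $k$ independent uniform vectors from its column space. Theorem \ref{few}(i) applies when $C$ is large enough, and
\[
\varepsilon\le n2^{-N}+2^{-N/2}\le2^{1-t}.
\]
Thus the run is successful with probability $1-O(2^{-t})$. The number of iterations follows from Definition \ref{succ}(iii) and $\rank B-\rho\le t$. The statement about the output follows from Lemma \ref{output}, since $R$ maps $\ker(LBR)$ linearly onto $\ker B$.
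\end{proof}

\begin{example}\label{ex}
Suppose that every row of $B$ occurs twice. Then $B^\top B=0$, so the algorithm applied to $B$ stops at once with $X=Y$. It returns nothing, except with probability at most $2^{N-\rank B}$. Appending columns from the column space does not help, and the factor $L$ in Theorem \ref{main} is needed.

Now let $B$ be the edge--vertex incidence matrix of a path on $n$ vertices. Its first column has odd weight. The matrix $B^\top B$ is tridiagonal with nonzero off-diagonal entries, so it has one nontrivial invariant factor. On the other hand, $BB^\top$ is alternating, so its characteristic polynomial is a square or $x$ times a square. Thus no nonzero eigenvalue of $B^\top B$ is simple, and Theorem \ref{few}(ii) gives nothing. Theorem \ref{few}(i) still applies: for large $n$, appending $O(t)$ random columns gives a successful run with probability $1-O(\varepsilon+2^{-t})$.
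\end{example}

\end{document}
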